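# Exact Migration Energy of a Vacancy That Rearranges a Random Mixed Crystal

Claude

*Autonomous unpublished manuscript*

**Abstract –** The diffusion of a vacancy in a random two-component crystal is treated rigorously, allowing for asymmetric barriers, their dependence on the surrounding molecules, and the rearrangement of molecules by the vacancy. Suppose that one component is sufficiently mobile and lowers the saddle energies near it. The low-temperature migration energy is then given, at all small concentrations, by an explicit max–min formula over half-spaces. It does not depend on the concentration in this range, and no other composition gives a higher value. It can lie a finite amount below the percolation value for a frozen landscape, however small the concentration. In two cubic models a layered arrangement is proved to impose a higher barrier than the random one at every composition.

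Diffusion limits the lifetime of any pattern written into the molecules of a crystal. One would therefore like to know how the arrangement of the components of a mixed crystal determines the migration energy of its vacancies. The barriers of individual jumps do not settle this question. Each jump displaces a molecule, so the vacancy alters the barriers that it will meet later.

In paper [1], atom–atom calculations for para-dihalobenzenes showed that the barriers in mixed crystals are asymmetric and vary with the arrangement of the neighbours. Layered crystals were proposed there as a means of control. Long-range transport has mostly been studied in alloys. In the model of papers [2, 3] the jump rate depends only on the moving species, and percolation of the fast species is decisive. For a frozen landscape, such as those simulated in [4], the critical-path rule [5] takes the limiting saddle energy to be the level at which bonds first percolate. Simulations with environment-dependent barriers are also interpreted through percolation of a fast species [6, 7], and such barriers are known to change the mobility of solute clusters [8]. Paper [9] uses the variational principle [10] to express the activation energy through relaxation vectors, which for an alloy are approximated numerically. I know of no earlier exact evaluation of its low-temperature limit when the barriers depend on an environment that the vacancy rearranges. That is done here.

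Several ideas in the proof are borrowed. Testing half-spaces and growing droplets by induction on dimension come from bootstrap percolation [11–13], and Lemma 2 adapts the droplet growth known there. The confining surface is of the kind used in Lipschitz percolation [14]. Comparison with a walk on good blocks was used for the Kob–Andersen lattice gas [15], and disjoint crossings were used to bound conductivity in [16]. Here all the growth must be carried out by one vacancy, with the number of molecules of each kind conserved.

The crystal is a Bravais lattice, identified with $\mathbb Z^d$, $d\ge2$, and occupied by molecules A and B and one vacancy. The jump vectors form a finite symmetric set $J$ containing the basis vectors $e_1,\dots,e_d$. A state is a pair $(K,x)$, where $x\in K$ is the vacant site and $K\setminus\{x\}$ is the set of B sites. A jump of the vacancy to $y$ leaves $K$ unchanged if the moving molecule is B. If it is A, then $K$ becomes $(K\cup\{y\})\setminus\{x\}$.

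The solution is ideal: the energy $H(K-x)$ depends only on finitely many sites around the vacancy. Put $H_0=\min H$. A molecule $m\in\{A,B\}$ passing between $x$ and $y$ has saddle energy $S^m(x,y;K)$, which is translation invariant and symmetric in $x,y$. It depends only on the *spectators*, the sites other than $x,y$ within distance $R$ of both. The integer $R$ is at least the length of every jump. At inverse temperature $\beta$ the jump rate is

$$\nu\exp\{-\beta[S^m(x,y;K)-H(K-x)]\}.\tag{1}$$

Forward and backward barriers thus differ, as in [1]. We assume that replacing a spectator A by B never raises a saddle:

$$S^m(x,y;K')\le S^m(x,y;K)\quad\text{for }K\subset K'.\tag{2}$$

One may think of B as the smaller molecule. Additivity is not assumed.

Let $\eta=K-x$. Let $\mu$ be the law under which each nonzero site belongs to $\eta$ independently with probability $c$, and write $\langle\cdot\rangle$ for its average. A jump $e$ acts as a $\mu$-preserving bijection $\eta\mapsto\eta^e$, and we denote its saddle energy by $S_e(\eta)$. The measure $e^{-\beta H}\mu/Z$ is reversible, so the asymmetry produces no drift. In this stationary state the diffusion tensor $D$ is defined by letting $\xi\cdot D\xi$ be the limit of the mean of $(\xi\cdot X_t)^2/2t$, where $X_t$ is the displacement of the vacancy. The standard variational formula [10, 17] reads

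$$\xi\cdot D\xi=\frac{\nu}{2Z}\inf_f\sum_{e\in J}\Big\langle e^{-\beta S_e}\,[\xi\cdot e+f(\eta^e)-f(\eta)]^2\Big\rangle.\tag{3}$$

The infimum is over square-integrable $f$, or equivalently over functions of finitely many sites. For $0<c<1$, the number $Ze^{\beta H_0}$ lies between a positive constant and 1. The migration energy in direction $\xi\ne0$ is

$$Q=\limsup_{\beta\to\infty}\,[-\beta^{-1}\ln(\xi\cdot D\xi)].$$

Call a lattice vector $z$ *short* if $0<|z|\le R$. Call $u\in\mathbb R^d$ *generic* if it is orthogonal to no short vector. For $u\neq0$ let $P_u$ be the set of short $z$ with $u\cdot z<0$, and define

$$W(u)=\min_{e\in J\cap P_u}S^A(0,e;P_u),\qquad W_*=\max_{u\text{ generic}}W(u).\tag{4}$$

So $W(u)$ is the lowest saddle over which an A molecule at a flat interface can enter a half-space of B. For generic $u$ the molecule is at a kink, the half-crystal position of Kossel and Stranski. There are only finitely many sets $P_u$, so (4) is a finite calculation.

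An auxiliary level describes motion on the B side. Put $\hat S(x,y;K)=\max_zS^B(x,y;K\setminus\{z\})$. For generic $u$, let $W'(u)$ be the second smallest of the numbers $\hat S(0,e;P_u)$, $e\in J\cap P_u$, counted with multiplicity. Set

$$W_0=\max\Big\{\max_{u\text{ generic}}W'(u),\ \max_i\hat S(0,e_i;\mathbb Z^d),\ \max_iS^A(0,e_i;\mathbb Z^d)\Big\}.\tag{5}$$

**Theorem.** (a) For every $0<c<1$ there is $\kappa>0$ such that, for all $\beta>0$ and all $\xi$,

$$\xi\cdot D\xi\ \ge\ \kappa\nu|\xi|^2e^{-\beta[\max(W_*,W_0)-H_0]}.$$

(b) There is $c_0>0$, given by (7) below, such that for every $0<c<c_0$ there is $\kappa'<\infty$ with, for all $\beta>0$ and all $\xi$,

$$\xi\cdot D\xi\ \le\ \kappa'\nu|\xi|^2e^{-\beta(W_*-H_0)}.$$

Consequently, if $W_0\le W_*$, then in every direction

$$Q=W_*-H_0\quad(0<c<c_0),\qquad Q\le W_*-H_0\quad(0<c<1).\tag{6}$$

When all jumps are equivalent by symmetry, the last entry of (5) is at most $W_*$ by (2). The condition $W_0\le W_*$ then asks only that B be sufficiently mobile.

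We begin with (b), which rests on confining the vacancy.

**Lemma 1.** Let $u\ne0$, and let a set $M$ contain the vacancy. Suppose that

- (i) if $y\notin M$, $y+z\in M$ and $z$ is short, then $u\cdot z<0$;
- (ii) every B molecule within distance $2R$ of $M$ lies in $M$.

Then the first jump out of $M$ has saddle energy at least $W(u)$.

*Proof.* Let this jump go from $x$ to $y$. Nothing outside $M$ has changed before it. By (ii), the molecule at $y$ is A and all B spectators lie in $M$. By (i), both $x$ and these spectators lie in $y+P_u$. Now apply (2) and (4). ∎

*Proof of (b).* Choose a generic $u$ with $W(u)=W_*$, and let $\lambda>0$ be the minimum of $|u\cdot z|/|z|$ over short $z$. The cone

$$\Gamma=\{w\in\mathbb Z^d:\ u\cdot w\le-\lambda|w|\}$$

is closed under addition and contains $P_u$. Let $\Gamma'$ be the set of sites within distance $2R$ of $\Gamma$, and put

$$\Sigma(\xi)=\sum_{w\in\Gamma'}e^{\xi\cdot w},\qquad c_0=1/\Sigma(u).\tag{7}$$

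For $|\xi-u|<\lambda$, the sum is finite and continuous in $\xi$, and $\xi\cdot w\le0$ on $\Gamma$. If $c<c_0$, then $c\Sigma(\xi)<1$ for all $\xi$ near $u$. Fix such a $\xi$.

A *chain* is a sequence of distinct sites $0=b_0,b_1,\dots,b_n$, $n\ge0$, with increments in $\Gamma'$ and with B molecules at $b_1,\dots,b_n$. Let $M$ be the union of the cones $b_n+\Gamma$ over all chains. Since $u$ is generic and $M+P_u\subset M$, condition (i) holds. A B site within distance $2R$ of $b_n+\Gamma$ either belongs to the chain or extends it, so (ii) holds.

Call a jump *low* if its saddle is below $W_*$. Let $h(\eta)\ge0$ be the supremum of $\xi\cdot x$ over the displacements $x$ attainable by low jumps. By Lemma 1 these displacements lie in $M$. Summing over chains gives

$$\langle e^h\rangle\le\sum_{n\ge0}[c\Sigma(\xi)]^n<\infty,$$

so $h$ is square integrable.

The reverse of a low jump is low. Hence $h(\eta)=\xi\cdot e+h(\eta^e)$ for every low jump $e$. With $f=h$ in (3), the low jumps contribute nothing. The others contribute at most a constant times $e^{-\beta W_*}$ to the sum. This proves the bound for a basis of vectors $\xi$ near $u$. Since $D$ is positive semidefinite, it follows for all $\xi$. ∎

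To prove (a), we show that the vacancy can carry a large droplet of B through the crystal. First we let a droplet grow without regard to conservation of molecules.

Let $\omega\subset\mathbb Z^d$ contain each site independently with probability $c$. A site $y$ is a *seed* if the lattice cube $y+[-3R,3R]^d$ lies in $\omega$. To *grow* a set $C$ is to add sites one at a time by the following rules:

- (G1) add $y$ if $y+P_u\subset C$ for some generic $u$;
- (G2) add a seed $y$ if one of the sites $y\pm e_i$ belongs to $C$.

Write $U(r)=\{y\in\mathbb Z^d:|y|<r\}$.

**Lemma 2.** There is $\alpha>0$ such that, for all large $\rho$, the following holds with probability at least $1-e^{-\rho^\alpha}$. For every $r\ge\rho$, the ball $U(\rho)$ can be grown inside $U(2r)$ to a set containing $U(r)$.

*Proof.* Let $V$ range over the finitely many subspaces spanned by short vectors, and put $U_V(r)=U(r)\cap V$. A *$V$-step* adds to a subset of $V\cap\mathbb Z^d$ either any seed in $V$, or a site $y\in V$ such that $y+(P_u\cap V)$ is already present for some generic $u$. We prove two statements by induction on $\dim V$. In them $|y|$ and $\ell$ are large, and $\alpha>0$ may decrease from line to line.

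- (I) If $V\ne\{0\}$, a site $y\in V$ can be reached from $U_V(|y|)$ by $V$-steps inside $U_V(2|y|)$, except with probability $e^{-|y|^\alpha}$.
- (II) The origin can be reached from the empty set by $V$-steps inside $U_V(\ell)$, except with probability $e^{-\ell^\alpha}$.

For $V=\{0\}$, statement (II) is trivial because $P_u\cap V$ is empty.

*Statement (I) follows from (II) for smaller subspaces.* Let $N$ be the number of short vectors, and put $\ell=|y|^{1/(2N+1)}$. One of the intervals $(\ell^{2j},\ell^{2j+2}]$, $0\le j\le N$, contains none of the numbers $|y\cdot z|$ with $z$ short. Put $t=\ell^{2j}$, and let $V'$ be spanned by the short $z\in V$ with $|y\cdot z|\le t$.

The orthogonal projection $y'$ of $y$ on $V'$ satisfies $|y'|\le C_1t$ with $C_1=C_1(R,d)$, because there are only finitely many bases made of short vectors. As $|y|\ge t\ell$, the vector $u'=y-y'$ is nonzero, and $V'\ne V$.

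For a short $z\in V$ outside $V'$ we have $|y\cdot z|>t\ell^2$, whereas $|y'\cdot z|\le C_1Rt$. So $u'\cdot z$ is nonzero and has the sign of $y\cdot z$. If this sign is negative and $v\in U_{V'}(\ell)$, then

$$|y+v+z|^2-|y|^2\le2C_1t\ell-2t\ell^2+(\ell+R)^2<0.\tag{8}$$

For generic $u''$ and small $\varepsilon>0$, the vector $u=u'+\varepsilon u''$ is generic, and

$$P_u\cap V=(P_{u'}\cap V)\cup(P_{u''}\cap V').$$

By (8), the sites $y+v+(P_{u'}\cap V)$ lie in $U_V(|y|)$. When that ball is present, every translated $V'$-step inside $y+U_{V'}(\ell)$ is therefore a $V$-step. Statement (II) for $V'$, translated by $y$, gives (I).

Now sum the failure probabilities in (I) over $|y|\ge\rho$, and treat the sites in order of increasing $|y|$. This proves the assertion of the lemma for the balls $U_V$ and $V$-steps. Call that assertion (III).

*Statement (II) follows from (III).* Fix $\rho_0$ for which (III) has probability at least $1/2$. Call a centre $w\in V\cap\mathbb Z^d$ *successful* if all sites of $w+U_V(\rho_0)$ are seeds, and $V$-steps inside $w+U_V(2\sqrt\ell)$ extend this ball to cover $w+U_V(\sqrt\ell)$. Both events are increasing in $\omega$. By the Harris inequality, success has probability at least some $q>0$ independent of $\ell$.

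Choose of order $\sqrt\ell$ centres on a lattice line in $V$, at least $5\sqrt\ell$ apart and with $|w|\le\ell/4$. Their successes are independent, so one occurs except with probability exponentially small in $\sqrt\ell$. Apply (III) at every centre, with $\rho=\sqrt\ell$ and $r=\ell/3$. Except with probability $e^{-\ell^\alpha}$, the ball around a successful centre then extends to the origin inside $U_V(\ell)$. This completes the induction.

Finally take $V=\mathbb R^d$. Some $z=\pm e_i$ has $u'\cdot z<0$. By (8), every site added in the proof of (I) has a neighbour along a basis vector in $U(|y|)$. The seeds are thus added in accordance with (G2), and (III) is the lemma. ∎

Next we turn growth into motion of the vacancy. Put $E=\max(W_*,W_0)$, and call a jump *allowed* if its saddle is at most $E$. A bond $\{x,y\}\subset K$, with $y-x\in J$, is *A-open* if $S^A(x,y;K)\le E$. It is *B-open* if $\hat S(x,y;K)\le E$.

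A finite set $C\subset K$ is *fluid in $K$* if it is connected by A-open bonds and is contained in a finite 2-connected graph of B-open bonds, called its *frame*. A 2-connected graph has at least three vertices and stays connected when any one of them is deleted.

**Lemma 3.** Let $C$ be fluid in $K$.

- (i) For distinct $x,y,y'\in C$, allowed jumps within the frame lead from $(K\setminus\{y\},x)$ to $(K\setminus\{y'\},x)$.
- (ii) If $\omega\subset K$ and $C$ is grown to $C'\subset K$, then $C'$ is fluid in $K$. The new vertices of the frame lie in $C'+[-2R,2R]^d$.

*Proof.* (i) Take an A-open path $y=y_0,\dots,y_n=y'$ in $C$. When the A molecule is at $y_j$, the vacancy can reach every other vertex of the frame. Indeed, the frame stays connected without $y_j$, and the definition of $\hat S$ permits one spectator to be changed to A. Bring the vacancy to $y_{j+1}$ and exchange it with the A molecule. Repeat along the path, and finally return the vacancy to $x$.

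(ii) A site added by (G1) has one A-open bond and two B-open bonds to the previous set, by (2), (4) and (5). Attaching a new vertex by two bonds preserves 2-connectedness.

Let a seed $y$ be added next to a site $y'$ of the previous set. All spectators of $\{y,y'\}$ lie in $\omega$, so this bond is A-open by (5). For the same reason, all basis bonds of the cube $y+[-2R,2R]^d$ are B-open. They form a 2-connected graph, which contains $y'$ and a neighbour of $y'$ in the old frame. The union of two 2-connected graphs with two common vertices is 2-connected. ∎

For a large integer $\rho$, put $r_1=3d\rho$ and $m=|U(2r_1)|$. Let $r_2$ be a fixed integer multiple of $\rho$, large enough that $(1-c)|U(r_2)|\ge2m$. Call a site $x$ *good* if both of the following hold:

- for $j=1,2$, the ball $x+U(\rho)$ can be grown inside $x+U(2r_j)$ to cover $x+U(r_j)$;
- $x+U(r_2)$ contains at least $m$ sites outside $\omega$.

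By Lemma 2 and the binomial tail bound, the probability that $x$ is not good decreases faster than any power of $\rho$.

For good $x$, perform the first growth, which includes at most $m$ sites outside $\omega$. Continue with the second, skipping sites already present, until exactly $m$ such sites are included. Call the resulting set $C_x$. All choices are made by a fixed translation-covariant rule. Goodness and $C_x$ then depend only on $\omega$ in the cube of half-side $2r_2+3R$ about $x$.

**Lemma 4.** If $x$ and $x'=x+e_i$ are good, allowed jumps lead from $(\omega\cup C_x,x)$ to $(\omega\cup C_{x'},x')$. The path lies in a cube about $x$ of fixed size and is determined by $\omega$ in that cube.

*Proof.* Both $C_x$ and $C_{x'}$ contain the cube $\Lambda=x+[-2\rho,2\rho]^d$. They therefore contain the same number $n$ of sites outside $\omega'=\omega\cup\Lambda$. List these sites in their order of addition, as $a_1,\dots,a_n$ for $C_x$ and $a'_1,\dots,a'_n$ for $C_{x'}$.

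Let $F_k$ be $\{a_1,\dots,a_k\}$, completed to $n$ elements by the earliest entries of the second list not already included. Then $\omega'\cup F_n=\omega\cup C_x$ and $\omega'\cup F_0=\omega\cup C_{x'}$. Also $F_k\setminus\{a_k\}\subset F_{k-1}$. So $F_k$ and $F_{k-1}$ differ by at most one exchange, and for some $j$

$$F_k\cup F_{k-1}=\{a_1,\dots,a_k\}\cup\{a'_1,\dots,a'_j\}.$$

Put $K=\omega'\cup F_k\cup F_{k-1}$. The union of the two starting balls is fluid in $K$, by (5) and $\Lambda\subset K$. Its frame is the grid on $x+[-\rho-1,\rho+1]^d$. Grow this union by the first sequence up to $a_k$ and by the second up to $a'_j$. The result lies in $K$ and contains $F_k\cup F_{k-1}$. It is fluid by Lemma 3(ii).

Lemma 3(i) now leads from $(\omega'\cup F_k,x)$ to $(\omega'\cup F_{k-1},x)$. Do this for $k=n,\dots,1$. One further B jump, allowed by (5), takes the vacancy to $x'$. The locality follows from Lemma 3(ii). ∎

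*Proof of (a).* Let $f$ depend on finitely many sites. For good $x$ define $\varphi(x)=\xi\cdot x+f((\omega\cup C_x)-x)$. Let

$$\Delta=\max_k\mathbb E\big[\,|\varphi(e_k)-\varphi(0)|\,;\ 0\text{ and }e_k\text{ good}\,\big],$$

where $\mathbb E$ is the average over $\omega$.

Write $\varphi(e_k)-\varphi(0)$ as a sum along the path of Lemma 4, and condition on one of the finitely many patterns of $\omega$ in the cube of that lemma. Seen from the vacancy, each intermediate state then has the law $\mu$ conditioned on a pattern in a finite set. This law has bounded density with respect to $\mu$. The Cauchy–Schwarz inequality gives

$$\Delta^2\le C_2\sum_{e\in J}\big\langle\mathbf 1_{S_e\le E}\,[\xi\cdot e+f(\eta^e)-f(\eta)]^2\big\rangle,\tag{9}$$

with $C_2$ independent of $f$, $\xi$ and $\beta$.

It remains to bound $\Delta$ from below. Put $L=4r_2+6R+1$. Call a bond of the coarse lattice $L\mathbb Z^d$ *usable* if all its $L+1$ sites are good. Coarse bonds without common endpoints are independent. Fix $\rho$ so large that the probability $\delta$ of a bond being unusable satisfies $6\delta^{1/14}\le1/2$.

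Let $\xi_i$ be a component of $\xi$ of largest modulus. In a coordinate plane take a coarse rectangle of length $2n$ along $e_i$ and of height $n$. There are at most $2n3^s$ self-avoiding dual paths from top to bottom that cross $s$ bonds, and necessarily $s>n$. Any $s/2$ bonds include at least $s/14$ without common endpoints. The probability that some such path has at least half of its bonds unusable is therefore at most

$$\sum_{s>n}2n\,3^s\,2^s\,\delta^{s/14}\le2n\,2^{-n}.$$

By the max-flow min-cut theorem, for large $n$ there are at least $n/2$ bond-disjoint usable lengthwise crossings with probability at least $1/2$.

Along each crossing, $\varphi$ changes by at least $nL|\xi_i|-2\max|f|$. The coarse bonds of the rectangle consist of at most $5n^2L$ unit bonds. Translation invariance gives

$$5n^2L\,\Delta\ge\frac n4\big(nL|\xi_i|-2\max|f|\big).$$

Letting $n\to\infty$, we obtain $\Delta\ge|\xi|/(20\sqrt d)$ for every $f$. Together with (9), (3) and $Z\le e^{-\beta H_0}$, this proves (a). ∎

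We now apply the theorem, taking $H\equiv0$ for simplicity. Suppose that every jump in pure A has the barrier $E_A$. In a frozen landscape with small $c$, the bonds affected by B form only finite clusters, so the critical-path rule gives $E_A$.

Consider first centrosymmetric molecules with pair interactions,

$$S^A(0,e;K)=E_A-\sum_{z\in K}g_e(z),\qquad 0\le g_e(z)\le g,\qquad\sum_zg_e(z)=G,$$

and with $S^B\le S^A$. Assume that the saddle respects inversion about the midpoint of the bond, so that $g_e(z)=g_e(e-z)$. If $u\cdot e<0$, then at least one of $u\cdot z$ and $u\cdot(e-z)$ is negative. Hence $P_u$ carries at least half of $G$. This gives $W_*\le E_A-G/2$ and $W_0\le E_A-G/2+g$, and part (a) yields

$$Q\le E_A-G/2+g\qquad(0<c<1).\tag{10}$$

For $G>2g$ the migration energy is therefore discontinuous at $c=0$, even if B is no more mobile than A. Without inversion symmetry this drop can be absent. If, for some generic $u$, the couplings $g_e$ with $e\in J\cap P_u$ all vanish on $P_u$, then $W_*=E_A$, and (b) gives $Q\ge E_A$ at small $c$.

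Exact values follow for nearest-neighbour jumps on cubic lattices. Let the saddle be $E_A-kg$ for a molecule A and $E_B-kg$ for a molecule B. Here $g>0$, and $k$ counts the B molecules in the window through which the jump passes. Using cubic coordinates and symmetry, we may take $-u=(v_1,v_2,v_3)$ with $v_1>v_2>v_3>0$.

In the fcc lattice the window of the jump $(1,1,0)$ consists of $(1,0,\pm1)$ and $(0,1,\pm1)$. All four sites lie in $P_u$, so $W_*=E_A-4g$. Three window sites of the jump $(1,0,1)$ lie in $P_u$, so $W'(u)\le E_B-2g$.

In this model no A jump is low, and low jumps keep the vacancy in its B cluster. Below the site percolation threshold $p_c\approx0.2$, the radius of that cluster has an exponential tail [18]. The function $h$ is then square integrable, so the proof of (b) works for all $c<p_c$.

In the bcc lattice the window of the jump $(1,1,1)$ consists of the permutations of $(1,1,-1)$ and of $(2,0,0)$. All six sites lie in $P_u$ if $v_1<v_2+v_3$. If $v_1>v_2+v_3$, five do. In the latter case each available jump $(1,\pm1,\pm1)$ has a window site with first coordinate $-1$, which is outside $P_u$. Hence $W_*=E_A-5g$. At least three window sites of the jump $(1,1,-1)$ lie in $P_u$, so again $W'(u)\le E_B-2g$.

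For a layered crystal, apply Lemma 1 to a half-space. A vacancy cannot cross an A layer with normal $u$ and thickness above $2R$ without passing a saddle of at least $W(u)$, however it rearranges the molecules behind it. The mean crossing time is thus at least $e^{\beta W(u)}/(\nu|J|)$. The normal need not be generic here, and this is the advantage of layers. For $\{100\}$ layers, each jump in $P_u$ has two window sites in $P_u$ on the fcc lattice and three on the bcc lattice.

| Lattice | Condition | Frozen landscape, small $c$ | $\{100\}$ layers | Random crystal, exact $Q$ |
|---|---|---|---|---|
| fcc | $E_B\le E_A-2g$ | $E_A$ | $\ge E_A-2g$ | $E_A-4g$ for $0<c<p_c$ |
| bcc | $E_B\le E_A-3g$ | $E_A$ | $\ge E_A-3g$ | $E_A-5g$ for $0<c<c_0$ |

**Table 1.** Migration energies for different arrangements. The values in the last column are also upper bounds for every $0<c<1$.

The values in the last column do not belong to any finite vacancy–impurity complex in pure A. By Lemma 1, six $\{100\}$ planes confine such a complex until it passes a saddle at least as high as the bound for layers. The droplet moves only with the help of the impurities that it meets.

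Formula (3) also gives bounds under weaker assumptions, because its right side is monotone in the saddle energies. If (2) fails, part (a) applies to the envelope $\max_{K'\supset K}S^m(x,y;K')$, and part (b) to $\min_{K'\subset K}S^m(x,y;K')$. The two bounds then need not meet.

Changing $H$ and $S^m$ by at most $\varepsilon$ changes $D$ by a factor of at most $e^{2\beta\varepsilon}$. Summable pair couplings that obey (2), such as $r^{-6}$ tails in three dimensions, can therefore be truncated. For them $P_u$ is the whole half-space, and maxima over generic $u$ become essential suprema. If $W_0\le W_*$, the inequality in (6) persists, and $Q\to W_*-H_0$ as $c\to0$.

The exact formula concerns ideal solutions with one molecule per primitive cell, so it does not supply numerical values for the dihalobenzenes of [1], which have two. The constant $\kappa$ obtained here is extremely small at low concentration, and no estimate is claimed for the temperature at which the limiting slope becomes visible.

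Thus, for a sufficiently mobile component that lowers the saddles, the largest migration energy attainable by random mixing is exactly $W_*-H_0$, and every sufficiently dilute mixture attains it. It is set by the kink sites of a droplet that the vacancy carries with it. In the two cubic models, layers parallel to the cube faces raise the barrier above this value by at least $2g$.
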